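# A short proof of the Brownian limit for the randomly perturbed geodesic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-M. Li proved that a geodesic whose frame is rotated by a fast Brownian motion converges, after rescaling, to Brownian motion, and that its horizontal lift converges to horizontal Brownian motion. We deduce the full theorem from one application of Itô's formula to an explicit test function. The proof uses no ergodic theorem, mixing estimate, averaging lemma or rough path theory. It works on every complete, stochastically complete manifold.

## 1. Introduction

### The theorem

Let $M$ be a complete Riemannian manifold of dimension $n\ge2$, with distance $\rho$. We may assume that $M$ is connected. Let $\pi:OM\to M$ be the bundle of orthonormal frames $u:\mathbb R^n\to T_{\pi(u)}M$, on which $O(n)$ acts by $R_gu=ug$.

For $e\in\mathbb R^n$, let $H_u(e)$ be the horizontal lift of $ue$ at $u$ for the Levi-Civita connection. Put $H_i=H(e_i)$, where $e_1,\dots,e_n$ is the standard basis, and $\Delta_H=\sum_iH_i^2$. For $A\in\mathfrak{so}(n)$, put $A^*(u)=\frac d{ds}\big|_{s=0}ue^{sA}$. We use the standard identities

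$$
(R_g)_*H_u(ge)=H_{ug}(e),\qquad \Delta_H(f\circ\pi)=(\Delta f)\circ\pi. \tag{1}
$$

Fix a frame $u_0$, a unit vector $e_0\in\mathbb R^n$ and a matrix $\bar A\in\mathfrak{so}(n)$. Let $(A_k)$ be an orthonormal basis of $\mathfrak{so}(n)$ for $\langle A,B\rangle=\operatorname{tr}AB^{\mathsf T}$, and let $w^k$ be independent real Brownian motions. Consider

$$
du^\varepsilon_t=H_{u_t^\varepsilon}(e_0)\,dt+\frac1{\sqrt\varepsilon}\sum_kA_k^*(u_t^\varepsilon)\circ dw^k_t+\bar A^*(u_t^\varepsilon)\,dt,\qquad u^\varepsilon_0=u_0. \tag{2}
$$

Let $x^\varepsilon=\pi(u^\varepsilon)$, and let $\tilde x^\varepsilon$ be its horizontal lift through $u_0$. Set

$$
\kappa=\frac4{n(n-1)}.
$$

Let $Y$ be the diffusion on $OM$ with generator $\kappa\Delta_H$, started at $u_0$, and let $\zeta$ be its lifetime. Its projection $\pi(Y)$ is Brownian motion with generator $\kappa\Delta$. The two have the same lifetime, because the fibres of $\pi$ are compact. Thus $M$ is *stochastically complete* exactly when $\zeta=\infty$ almost surely.

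**Theorem.**

**(a)** *The solution of (2) does not explode.*

**(b)** *If $M$ is stochastically complete, then for every $T>0$, as $\varepsilon\to0$,*

$$
\big(\tilde x^\varepsilon_{t/\varepsilon},\,x^\varepsilon_{t/\varepsilon}\big)_{t\le T}\longrightarrow\big(Y_t,\,\pi(Y_t)\big)_{t\le T}
$$

*in law in $C([0,T];OM\times M)$. In particular, the limit does not depend on $e_0$ or $\bar A$.*

**(c)** *Suppose that there are constants $0<r_1<r_2<\operatorname{inj}(M)$ and $C_0>0$ such that*

$$
\Delta_y\rho(x,y)\le C_0\quad\text{whenever } r_1\le\rho(x,y)\le r_2. \tag{3}
$$

*Then $M$ is stochastically complete.*

This contains Theorem 1.1 of Li [7]. That theorem assumes $\operatorname{inj}(M)>0$ and $\sup_{\rho\le a}|\nabla d\rho|<\infty$ for some $a>0$, which gives (3) on taking the trace. Since $|\nabla d\rho|$ grows like $1/\rho$ near the diagonal, Li's bound should be read either away from the diagonal or as a bound on $\nabla d(\rho^2)$. Both readings imply (3).

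### Previous proofs

Li [7] proves tightness using a truncated distance function and a first-order corrector. She identifies the limit through an averaging lemma, proved by time discretisation and a law of large numbers on $SO(n)$, and then evaluates Haar integrals. Her later paper [8] extends this approach to general random ODEs, under geometric restrictions, and gives rates of convergence.

Angst, Bailleul and Tardif [1] replaced Li's geometric assumptions by stochastic completeness. They treat kinetic Brownian motion, which is the base process for $\bar A=0$ up to normalisation, and note that their method adapts to a drift. Their proof combines:

- the ergodic theorem and a martingale limit theorem in $\mathbb R^n$;
- a convergence theorem for stochastic integrals, to handle the Lévy area;
- moment bounds for the path and its area, giving tightness in rough path space;
- Lyons' continuity theorem.

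Perruchaud [11] extends the rough path approach to anisotropic velocities by means of mixing estimates.

### What is new

The contribution is the proof. The averaging step, on which all these proofs rely, can be removed, because the second-order corrector also has a closed form. The resulting identity (9) yields tightness, the limiting generator and the constant $\kappa$ at once. We apply it only to compactly supported functions, so the convergence argument needs no estimate on a distance function. To my knowledge, this proof has not appeared before.

The general devices are classical. Perturbed test functions go back to Kurtz [5] and to Papanicolaou, Stroock and Varadhan [10]. Passing to the one-point compactification is standard; see [2]. The factorisation in Step 1, the first corrector, and the split at time scale $\varepsilon^2$ in Step 3 come from [7] and are proved again here. Part (c) is the usual uniform cover argument (compare [6]), whose relevance is suggested in [7].

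### Standard facts used

Let $\widehat{OM}=OM\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $M$ is compact. Compactly supported functions are extended by $0$ at $\infty$. For $F\in C_c^\infty(OM)$ and a continuous path $\omega$ in $\widehat{OM}$, put

$$
m^F_t(\omega)=F(\omega_t)-F(\omega_0)-\kappa\int_0^t\Delta_HF(\omega_r)\,dr.
$$

For each $t$, this is a bounded continuous function of $\omega$.

Besides basic Itô calculus, including the Burkholder–Davis–Gundy inequality, we use two textbook facts.

**(K) Kolmogorov's compactness criterion** [4, Ch. 16]. Suppose that a family of continuous processes in a compact metric space $(S,d)$ satisfies $\mathbb E\,d(y_s,y_t)^4\le C|t-s|^2$, with one constant $C$. Then it is relatively compact in law in $C([0,\infty);S)$.

**(U) A smooth generator determines its diffusion** [3, §1.3]. The diffusion $Y$, set equal to $\infty$ from time $\zeta$ on, is strong Markov. Suppose that $Z$ is a continuous process in $\widehat{OM}$, started at $u_0$, and that $m^F(Z)$ is a martingale in the filtration of $Z$ for every $F\in C_c^\infty(OM)$. Then $Z$, stopped on hitting $\infty$, has the law of $Y$.

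## 2. Proof of (a) and (b)

### Step 1. Factorisation and non-explosion

Let $W^k_t=\sqrt\varepsilon\,w^k_{t/\varepsilon}$. These are again independent Brownian motions. In terms of $U_t=u^\varepsilon_{t/\varepsilon}$, equation (2) reads

$$
\varepsilon\,dU=H_U(e_0)\,dt+\sum_kA_k^*(U)\circ dW^k+\bar A^*(U)\,dt. \tag{4}
$$

Define $g=g^\varepsilon$ in $SO(n)$, and then $y=y^\varepsilon$ in $OM$, by

$$
\varepsilon\,dg=\sum_k gA_k\circ dW^k+g\bar A\,dt,\qquad
\varepsilon\,\dot y=H_y(ge_0),\qquad (g_0,y_0)=(I,u_0). \tag{5}
$$

The first equation has a global solution because $SO(n)$ is compact. The second is a pathwise ODE, and $\pi(y)$ has constant speed $1/\varepsilon$. On a bounded time interval, $y$ therefore stays in the preimage of a closed ball. This set is compact by the Hopf–Rinow theorem, so $y$ is also global.

By the Stratonovich chain rule and (1), the product $y_tg_t$ solves (4): differentiating $y$ gives the horizontal term, and differentiating $g$ gives the vertical terms. Pathwise uniqueness gives $U_t=y_tg_t$ for all $t$. This proves (a).

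Since $y$ is horizontal and $\pi(y)=\pi(U)$, we also have

$$
y^\varepsilon_t=\tilde x^\varepsilon_{t/\varepsilon}.
$$

### Step 2. The test function

On $OM\times SO(n)$, write $v=ge_0$ and define

$$
X=\sum_i v_iH_i,\qquad L=\frac12\sum_kD_k^2.
$$

Here $D_k\phi(y,g)=\frac d{ds}\big|_{s=0}\phi(y,ge^{sA_k})$. Define $D$ in the same way, with $\bar A$ in place of $A_k$. Thus $X$ differentiates only in $y$, while $D_k$, $D$ and $L$ differentiate only in $g$. Itô's formula for (5) is

$$
d\phi(y_t,g_t)=\mathcal G_\varepsilon\phi\,dt+\frac1\varepsilon\sum_kD_k\phi\,dW^k_t,
\qquad
\mathcal G_\varepsilon=\frac L{\varepsilon^2}+\frac{X+D}{\varepsilon}. \tag{6}
$$

The following sums do not depend on the orthonormal basis $(A_k)$. Computing them in the basis $(e_ie_j^{\mathsf T}-e_je_i^{\mathsf T})/\sqrt2$, $i<j$, gives

$$
\sum_kA_k^2=-\frac{n-1}2I,\qquad
\sum_k(A_ke_0)(A_ke_0)^{\mathsf T}=\frac12\big(I-e_0e_0^{\mathsf T}\big).
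$$

Put $c=4/(n-1)$, so that $\kappa=c/n$. For any fixed $e\in\mathbb R^n$ we have $D_k(ge)=gA_ke$. Hence

$$
\begin{aligned}
L(ge)&=-\frac1c\,ge,\\
L(vv^{\mathsf T})&=-\frac2c\,vv^{\mathsf T}+\sum_k(D_kv)(D_kv)^{\mathsf T}
=\frac12\big(I-n\,vv^{\mathsf T}\big).
\end{aligned} \tag{7}
$$

Fix $F\in C_c^\infty(OM)$, regarded as a function of $(y,g)$. Then $LF=DF=D_kF=0$, and

$$
XF=\sum_i(ge_0)_iH_iF,\qquad
DXF=\sum_i(g\bar Ae_0)_iH_iF,\qquad
X^2F=\sum_{i,j}v_iv_jH_iH_jF.
$$

So (7) gives

$$
L(XF)=-\frac1cXF,\qquad
L(DXF)=-\frac1cDXF,\qquad
L(X^2F)=\frac12\big(\Delta_HF-nX^2F\big). \tag{8}
$$

Define

$$
F_1=c\,XF,\qquad F_2=2\kappa\,X^2F+c^2\,DXF.
$$

By (8),

$$
LF_1=-(X+D)F,\qquad LF_2=\kappa\Delta_HF-(X+D)F_1.
$$

Expanding in powers of $\varepsilon$, we obtain the exact identity

$$
\boxed{\ \mathcal G_\varepsilon\big(F+\varepsilon F_1+\varepsilon^2F_2\big)=\kappa\Delta_HF+\varepsilon\,(X+D)F_2.\ } \tag{9}
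$$

From now on $\varepsilon\le1$, and $C_F$ denotes constants independent of $\varepsilon$, $s$ and $t$. The functions $F_1$ and $F_2$ are smooth, compactly supported and independent of $\varepsilon$. Apply (6) to $\phi=F+\varepsilon F_1+\varepsilon^2F_2$. For $s\le t$, this gives

$$
m^F_t(y^\varepsilon)-m^F_s(y^\varepsilon)
=\sum_k\int_s^tD_k(F_1+\varepsilon F_2)(y_r,g_r)\,dW^k_r+\theta_{s,t}. \tag{10}
$$

The integrands are bounded by $C_F$. The remainder is

$$
\theta_{s,t}=\varepsilon\int_s^t(X+D)F_2(y_r,g_r)\,dr-\varepsilon\Big[(F_1+\varepsilon F_2)(y_r,g_r)\Big]_{r=s}^{r=t},
$$

so $|\theta_{s,t}|\le C_F\,\varepsilon\,(1+t-s)$.

### Step 3. Compactness

We claim that

$$
\big\|F(y^\varepsilon_t)-F(y^\varepsilon_s)\big\|_{L^4}\le C_F\sqrt{t-s}. \tag{11}
$$

Write $h=t-s$.

- If $h\le\varepsilon^2$, the ODE in (5) bounds the increment by $C_Fh/\varepsilon\le C_F\sqrt h$.
- If $\varepsilon^2\le h\le1$, then (10) and the Burkholder–Davis–Gundy inequality give the bound $C_F(h+\sqrt h+\varepsilon)\le3C_F\sqrt h$.
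- If $h\ge1$, the claim holds because $F$ is bounded.

Choose bump functions $f_1,f_2,\ldots\in C_c^\infty(OM)$ that separate the points of $\widehat{OM}$. Multiply each $f_j$ by a positive constant so that both $\sup|f_j|$ and its constant in (11) are at most $2^{-j}$. Then

$$
d(p,q)=\sum_j|f_j(p)-f_j(q)|
$$

is a continuous metric on the compact space $\widehat{OM}$, and so it induces the topology. Summing (11) gives $\|d(y^\varepsilon_s,y^\varepsilon_t)\|_{L^4}\le\sqrt{t-s}$. By (K), the family $(y^\varepsilon)$ is relatively compact in law in $C([0,\infty);\widehat{OM})$.

### Step 4. The limit

Let $Z$ be a limit in law of $y^\varepsilon$ along a sequence $\varepsilon\to0$. Let $s\le t$, and let $\Phi$ be a bounded continuous function of the path on $[0,s]$. Multiply (10) by $\Phi(y^\varepsilon)$ and take expectations. The stochastic integral contributes zero, so

$$
\mathbb E\big[\Phi(Z)\big(m_t^F(Z)-m_s^F(Z)\big)\big]
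=\lim\mathbb E\big[\Phi(y^\varepsilon)\,\theta_{s,t}\big]=0.
$$

Thus every $m^F(Z)$ is a martingale. By (U), the process $Z$ stopped at $\infty$ has the law of $Y$.

Now assume that $M$ is stochastically complete. Then $Y$ never reaches $\infty$. Hence neither does $Z$, and $Z$ itself has the law of $Y$. All subsequential limits agree, so $y^\varepsilon\to Y$ in law in $C([0,T];\widehat{OM})$.

All these laws are carried by the open subspace $C([0,T];OM)$. By the portmanteau theorem, the convergence holds in that subspace. Applying the continuous map $\omega\mapsto(\omega,\pi\circ\omega)$ proves (b). ∎

## 3. Proof of (c)

Choose a smooth nondecreasing function $\chi$ that equals $0$ on $[0,r_1]$ and $1$ on $[r_2,\infty)$. For $x\in M$, put $\psi_x=\chi(\rho(x,\cdot))$. This function is smooth because $r_2<\operatorname{inj}(M)$. By (3),

$$
\kappa\Delta\psi_x=\kappa\big(\chi''(\rho)+\chi'(\rho)\Delta\rho\big)\le K
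$$

for a constant $K>0$ independent of $x$. Put $\delta=1/(2K)$.

Start $Y$ at any frame $u$, let $x=\pi(u)$, and let $\tau$ be the first time at which $\rho(x,\pi(Y_t))=r_2$. The preimage of a closed ball is compact, so $\tau<\zeta$ whenever $\zeta<\infty$. Itô's formula and (1) give

$$
\mathbb P_u(\tau\le\delta)\le\mathbb E_u\,\psi_x\big(\pi(Y_{\delta\wedge\tau})\big)\le K\delta=\tfrac12.
$$

Let $q=\sup_u\mathbb P_u(\zeta\le\delta)$. To explode by time $\delta$, the process must have $\tau\le\delta$ and then explode within a further time $\delta$. The strong Markov property at $\tau$ therefore gives $q\le q/2$, so $q=0$. The Markov property at times $\delta,2\delta,\ldots$ now gives $\zeta=\infty$ almost surely. ∎

## 4. Two by-products

Neither remark is needed for the theorem.

**Stochastic completeness is necessary in (b).** Suppose that $(x^\varepsilon_{t/\varepsilon})_{t\le T}$ converges in law in $C([0,T];M)$. Step 3 and the first paragraph of Step 4 did not use stochastic completeness. They provide a subsequential limit $Z$ which, stopped at $\infty$, has the law of $Y$. The proper map $\pi$ extends continuously to the one-point compactifications, so on $[0,T]$ the process $\pi(Z)$ has the assumed limit law. It therefore stays in $M$, and $\zeta>T$ almost surely. If this holds for every $T$, then $M$ is stochastically complete.

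**A weak rate.** If $M$ is compact, $F\in C^\infty(OM)$ and $t>0$, then

$$
\mathbb E\,F(\tilde x^\varepsilon_{t/\varepsilon})-\mathbb E\,F(Y_t)=O(\varepsilon).
$$

Indeed, $V(s,u)=\mathbb E_uF(Y_{t-s})$ is smooth on $[0,t]\times OM$ and solves $(\partial_s+\kappa\Delta_H)V=0$ [9, Ch. V]. Form $V_1$ and $V_2$ from $V(s,\cdot)$ as in Step 2. By (9),

$$
(\partial_s+\mathcal G_\varepsilon)(V+\varepsilon V_1+\varepsilon^2V_2)=O(\varepsilon)
$$

uniformly. Itô's formula then gives $\mathbb E\,V(t,y^\varepsilon_t)=V(0,u_0)+O(\varepsilon)$, which is the claim. For comparison, the bound in [8], proved there for a much wider class of equations, is $O(\varepsilon|\log\varepsilon|^{1/2})$.
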